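\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}

\newcommand{\ad}{{\rm ad}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\chr}{\mathrm{char}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\dl}{\delta}
\newcommand{\lm}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\M}{\mathcal M}

\title{An infinite-dimensional axial algebra of Monster type from a three-dimensional algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Franchi, Mainardis and Shpectorov, and independently Yabe, found an infinite-dimensional
$2$-generated primitive axial algebra of Monster type $(2,\frac12)$ over every field $\F$ with
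$\chr(\F)\neq 2,3$. We give a short proof that such an algebra exists. We take a
three-dimensional algebra over $\F(t)$, regard it as an algebra over $\F$, and adjoin an
identity. The fusion law is then read off from six products, and the dimension is infinite
because $t$ is transcendental. The algebra obtained is the Highwater algebra.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a commutative, not necessarily associative, algebra over a field $\F$. For $a\in V$
and $\lm\in\F$, write $\ad_a$ for multiplication by $a$ and $V_\lm$ for the $\lm$-eigenspace of
$\ad_a$. Fix distinct $\al,\bt\in\F\setminus\{0,1\}$. A nonzero idempotent $a$ is an
{\it axis of Monster type} $(\al,\bt)$ if
\begin{enumerate}
\item[(Ax1)] $V=V_1\oplus V_0\oplus V_\al\oplus V_\bt$;
\item[(Ax2)] $V_\lm V_\mu\subseteq\bigoplus_{\dl\in\lm\star\mu}V_\dl$ for all
$\lm,\mu\in\{1,0,\al,\bt\}$, where $\star$ is the {\it fusion law} in Table~\ref{law}.
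\end{enumerate}
The axis is {\it primitive} if, in addition,
\begin{enumerate}
\item[(Ax3)] $V_1=\F a$.
\end{enumerate}
An algebra generated by such primitive axes is a {\it primitive axial algebra of Monster type}
$(\al,\bt)$. It is {\it $2$-generated} if two of them suffice.

\begin{table}[ht]
$$
\begin{array}{|c||c|c|c|c|}
\hline
\star & 1 & 0 & \al & \bt\\
\hline\hline
1 & 1 & \emptyset & \al & \bt\\
\hline
0 & \emptyset & 0 & \al & \bt\\
\hline
\al & \al & \al & 1,0 & \bt\\
\hline
\bt & \bt & \bt & \bt & 1,0,\al\\
\hline
\end{array}
$$
\caption{The law $\M(\al,\bt)$}\label{law}
\end{table}

The notion of an axial algebra is due to Hall, Rehren and Shpectorov \cite{HRS,Jordan}, and the
model for Table~\ref{law} is the Griess algebra, where $(\al,\bt)=(\frac14,\frac1{32})$.
Rehren \cite{R} bounded by $8$ the dimension of a $2$-generated primitive algebra of Monster
type when $\chr(\F)\neq2$ and $\al\notin\{2\bt,4\bt\}$. Franchi, Mainardis and Shpectorov
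\cite{FMS} showed that there is no bound for $(\al,\bt)=(2,\frac12)$. Their example, the
{\it Highwater algebra}, was found independently by Yabe \cite{Y}.

In both papers the algebra is defined by a multiplication table on an infinite basis. The proof
in \cite{FMS} finds three infinite families of eigenvectors of an axis. It then obtains the
fusion law from a weight function, a dihedral group of automorphisms, and products of
eigenvectors computed through an auxiliary basis. The later work on covers of the Highwater
algebra \cite{FM,FMM} follows the same plan.

Our starting point is instead the split spin factor algebras $S(b,\al)$ of McInroy and
Shpectorov \cite{MS}. The algebra $B$ below is their $S(b,-1)^\circ$ over the field $\F(t)$,
and $A$ is an $\F$-subalgebra of their $S(b,2)$ over that field. The idempotents that we use,
the passage from $y$ to $\one-y$, and the corresponding fusion law all appear in \cite{MS}; so
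does the parametrisation of $b(e_0,e_1)$ as $\frac12(t+t^{-1})$. It is also known that the
$2$-generated split spin factors of type $(2,\frac12)$ are quotients of the Highwater algebra
\cite{FMM}. What we add, and have not found in the literature, is a change of scalars:
{\it all coefficients range over $\F(t)$, except that of the identity, which stays in $\F$}.
The axes are then primitive over $\F$, while two of them generate an algebra of infinite
dimension. This gives a new proof of the main theorem of \cite{FMS}.

\begin{theorem}\label{main}
Let $\F$ be any field with $\chr(\F)\neq2,3$. Then some $2$-generated primitive axial algebra
of Monster type $(2,\frac12)$ over $\F$ has infinite dimension.
\end{theorem}

The proof uses no result from the papers cited. It needs no basis of the algebra, no
automorphisms, and no computation with infinite families of eigenvectors. Once it is complete,
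we check separately that our example is the Highwater algebra.

\section{The algebra $H$}

From now on $\chr(\F)\neq2,3$, so that $1,0,2,\frac12$ are four distinct elements of $\F$. Let
$\K:=\F(t)$ be the field of rational functions, and let $E$ be a vector space over $\K$ with a
symmetric $\K$-bilinear form $b$. We make $B:=\K z\oplus E$ into a commutative $\K$-algebra by
setting
\begin{equation}\label{B}
z^2=z,\qquad zx=-x,\qquad xx'=-3b(x,x')z\qquad(x,x'\in E).
\end{equation}
Now regard $B$ as an algebra over $\F$ and adjoin an identity $\one$. The result is the
commutative $\F$-algebra
$$
A:=\F\one\oplus B.
$$
For each $e\in E$ with $b(e,e)=1$, put
$$
a_e:=\one+\tfrac12(z+e).
$$

For the main theorem we take $E=\K^2$, with $b((p,q),(p',q'))=\frac12(pq'+qp')$, so that $B$
has dimension three over $\K$. For $i\in\Z$, let
$$
e_i:=(t^i,t^{-i})\in E\quad\mbox{and}\quad c_i:=\tfrac12(t^i+t^{-i})\in\K.
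$$
Then $b(e_i,e_j)=c_{i-j}$. In particular $b(e_i,e_i)=1$, and we write $a_i$ for $a_{e_i}$.
Theorem~\ref{main} is a consequence of the following statement.

\begin{theorem}\label{H}
The $\F$-subalgebra $H$ of $A$ generated by $a_0$ and $a_1$ is an infinite-dimensional
primitive axial algebra of Monster type $(2,\frac12)$, with generating axes $a_0$ and $a_1$.
\end{theorem}

We need one lemma, which holds for every choice of $E$ and $b$.

\begin{lemma}\label{axis}
If $b(e,e)=1$, then $a_e$ is a primitive axis of Monster type $(2,\frac12)$ in every
$\F$-subalgebra of $A$ containing it.
\end{lemma}

\begin{proof}
Set
$$
y:=-\tfrac12(z+e),\qquad v:=3z-e,\qquad W:=\{w\in E\mid b(e,w)=0\},
$$
so that $a:=a_e=\one-y$. We have $E=\K e\oplus W$, as $b(e,e)=1$. Also $z=\frac14(v-2y)$ and
$e=3z-v$, so $y,v$ is a basis of $\K z\oplus\K e$. Hence
\begin{equation}\label{dec}
A=\F a\oplus\K y\oplus\K v\oplus W.
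\end{equation}
Let $w,w'\in W$. By (\ref{B}), $ze=-e$, $e^2=-3z$, $zw=-w$ and $ew=0$. Therefore
\begin{align*}
y^2&=\tfrac14(z-2e-3z)=y, & yw&=\tfrac12w,\\
yv&=-\tfrac12(3z+e-3e+3z)=-v, & vw&=-3w,\\
v^2&=9z+6e-3z=-12y, & ww'&\in\K z\subseteq\K y\oplus\K v.
\end{align*}
Thus $a^2=\one-2y+y=a$. The product in $B$ is $\K$-bilinear, so $\ad_y$ acts on $\K y$, $\K v$
and $W$ as $1$, $-1$ and $\frac12$. Consequently $\ad_a={\rm id}-\ad_y$ acts on them as $0$,
$2$ and $\frac12$, and the summands in (\ref{dec}) are the eigenspaces
$$
A_1=\F a,\qquad A_0=\K y,\qquad A_2=\K v,\qquad A_{\frac12}=W.
$$
This gives (Ax1) and (Ax3) in $A$. The rules of (Ax2) involving the eigenvalue $1$ hold because
$A_1=\F a$. The remaining six rules are given by the six products above:
\begin{align*}
A_0A_0&\subseteq A_0, & A_0A_{\frac12}&\subseteq A_{\frac12},\\
A_0A_2&\subseteq A_2, & A_2A_{\frac12}&\subseteq A_{\frac12},\\
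A_2A_2&\subseteq A_0, & A_{\frac12}A_{\frac12}&\subseteq A_0\oplus A_2.
\end{align*}

Finally, let $V$ be an $\F$-subalgebra containing $a$. The projections of $A$ onto the four
eigenspaces are polynomials in $\ad_a$ with coefficients in $\F$, so they map $V$ into itself.
Hence $V$ is the direct sum of the spaces $V_\lm=V\cap A_\lm$, and (Ax1)--(Ax3) pass to $V$.
\end{proof}

\noindent{\it Proof of Theorem~\ref{H}.}
By Lemma~\ref{axis}, $a_0$ and $a_1$ are primitive axes of Monster type $(2,\frac12)$ in $H$.
By (\ref{B}), for all $i,j\in\Z$,
\begin{equation}\label{square}
(a_i-a_j)^2=\tfrac14(e_i-e_j)^2=\tfrac32(c_{i-j}-1)z.
\end{equation}
So $H$ contains $(a_1-a_0)^2=rz$, where $r:=\frac34(t-2+t^{-1})$. As $z^2=z$, it also contains
$r^kz$ for every $k\geq1$. These elements are linearly independent over $\F$, because the term
of highest degree in $r^k$ is $(\frac34)^kt^k$.\hfill$\square$

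\bigskip
This completes the proof of Theorem~\ref{main}. We now identify $H$. The relations in the next
proposition are those that define the Highwater algebra in \cite{FMS}. For $j\geq0$, set
$\sg_j:=\frac34(1-c_j)z$, and note that $\sg_0=0$.

\begin{proposition}\label{HW}
The elements $a_i$, $i\in\Z$, and $\sg_j$, $j\geq1$, form a basis of $H$ over $\F$, and
\begin{enumerate}
\item[\rm(a)] $a_ia_j=\frac12(a_i+a_j)+\sg_{|i-j|}$;
\item[\rm(b)] $a_i\sg_j=\frac32\sg_j+\frac38(a_{i-j}-2a_i+a_{i+j})$;
\item[\rm(c)] $\sg_i\sg_j=\frac34(\sg_i+\sg_j)-\frac38(\sg_{|i-j|}+\sg_{i+j})$.
\end{enumerate}
Hence $H$ is the Highwater algebra.
\end{proposition}

\begin{proof}
Since $a_i$ and $a_j$ are idempotents, (a) is a restatement of (\ref{square}). Next, $\ad_{a_i}$
is $\K$-linear on $B$ and $a_iz=\frac32z-\frac12e_i$, so
$a_i\sg_j=\frac32\sg_j+\frac38(c_j-1)e_i$. From $e_{i-j}+e_{i+j}=2c_je_i$ we get
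$a_{i-j}-2a_i+a_{i+j}=(c_j-1)e_i$, which proves (b). The identity $c_{i-j}+c_{i+j}=2c_ic_j$
can be written as
$$
2(1-c_i)(1-c_j)=2(1-c_i)+2(1-c_j)-(1-c_{i-j})-(1-c_{i+j}),
$$
and multiplying this by $\frac9{32}z$ yields (c).

The $\F$-span of the $a_i$ and $\sg_j$ is therefore a subalgebra, and so it contains $H$.
Conversely, $\sg_1\in H$ by (a). By (b) with $j=1$, if $H$ contains $a_i$ and one of
$a_{i-1},a_{i+1}$, then it contains the other. So $H$ contains every $a_i$ and, by (a), every
$\sg_j$.

Lastly, suppose that $\sum r_ia_i+\sum s_j\sg_j=0$ with $r_i,s_j\in\F$. The first coordinate of
the $E$-component gives $\sum r_it^i=0$, so all $r_i$ vanish. Then $\sum s_j(1-c_j)=0$. Since
$1-c_j$ has highest term $-\frac12t^j$ for $j\geq1$, all $s_j$ vanish too.
\end{proof}

\section{Discussion}

The coefficient of $\one$ is an algebra homomorphism $\omega\colon A\to\F$, and
$\omega(a_e)=1$. So every subalgebra generated by axes $a_e$ is {\it baric}, that is, it has a
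homomorphism onto $\F$ sending each generating axis to $1$. Shpectorov asks in
\cite[Problem~5.26]{GS} whether infinite-dimensional baric algebras of Monster type
$(2,\frac12)$ exist for any number of generators, direct sums being excluded. Since
Lemma~\ref{axis} places no restriction on $E$, it provides such algebras.

\begin{proposition}
For each $n\geq2$, there is an infinite-dimensional baric algebra over $\F$ that is generated by
$n$ primitive axes of Monster type $(2,\frac12)$, cannot be generated by fewer than $n$
elements, and is not a direct sum of two nonzero ideals.
\end{proposition}

\begin{proof}
Let $E$ have basis $f_1,\ldots,f_n$, with $b(f_i,f_i)=1$ and $b(f_i,f_j)=t$ for $i\neq j$. Let
$V$ be the $\F$-subalgebra of $A$ generated by the $a_{f_i}$, which are primitive axes of $V$
by Lemma~\ref{axis}. It contains $(a_{f_1}-a_{f_2})^2=\frac32(t-1)z$ and its powers, so it has
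infinite dimension.

Given any generating set of $V$, let $U$ be the $\K$-span of the $E$-components of its members.
Then $\F\one\oplus\K z\oplus U$ is a subalgebra containing $V$. So $U$ contains every $f_i$,
and the set has at least $n$ members.

Suppose that $V=I\oplus I'$ for ideals $I$ and $I'$. The two components of $a_{f_i}$ are
idempotents fixed by $\ad_{a_{f_i}}$. By primitivity, $a_{f_i}$ lies in $I$ or in $I'$. As
$\omega(a_{f_i}a_{f_j})=1$ and $II'=0$, all the generators lie in the same summand, and the
other summand is zero.
\end{proof}

The proof of Lemma~\ref{axis} depends only on the eigenvalues $1,-1,\frac12$ of $y$ in $B$ and
on the way their eigenspaces multiply. This is the fusion law of pseudo-composition algebras,
studied from the axial point of view in \cite{GMS}.

\begin{question}
Which baric algebras of Monster type $(2,\frac12)$ over $\F$ embed in $\F\one\oplus P$, where
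$P$ is a pseudo-composition algebra over a commutative associative $\F$-algebra?
\end{question}

In characteristic $5$, the Highwater algebra has a proper cover of the same Monster type
\cite{FM,FMM}.

\begin{question}
Can this cover also be obtained from a small algebra by a change of scalars?
\end{question}

\end{document}
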